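\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\cF}{\mathcal{F}}

\title{\bf Hausdorff Dimension of Geometric Lorenz Attractors: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Moreira, Pacifico and Roma\~na proved that every geometric Lorenz attractor has Hausdorff dimension greater than $2$. We give a short elementary proof, which uses just two inverse branches of the Lorenz map. By a separate short argument we also recover their regular Cantor sets of dimension close to $1$, and with them the horseshoes needed for the Lagrange and Markov spectra. Neither argument uses ergodic theory or a distortion estimate for iterates.
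\end{abstract}

\section{Introduction}

In 1963 Lorenz \cite{Lo} found numerically that solutions of the system
\[
\dot x=10(y-x),\qquad \dot y=28x-y-xz,\qquad \dot z=xy-\tfrac83 z
\]
approach a strange attractor, which he pictured as an infinite complex of surfaces. The \emph{geometric Lorenz attractors} of Afraimovich, Bykov and Shil'nikov \cite{ABS} and of Guckenheimer and Williams \cite{GW} reproduce this behavior in a form open to rigorous study. Computations for the original equations suggest a dimension near $2.06$ \cite{Vi}, so one expects the dimension of the geometric models to exceed $2$.

Dimension formulas in this setting were given by Afraimovich and Pesin \cite{AfP} and by Steinberger \cite{St}. Lizana and Mora \cite{LM} obtained the strict inequality when both unstable separatrices of the equilibrium are homoclinic. The general case is due to Moreira, Pacifico and Roma\~na \cite{MPR}.

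\begin{maintheorem}\label{TA}
Every geometric Lorenz attractor $\Lambda$ satisfies $HD(\Lambda)>2$.
\end{maintheorem}

Here $HD$ is Hausdorff dimension. The Poincar\'e map $P$ of the flow is a skew product over an expanding interval map $f$. The proof in \cite{MPR} looks for a horseshoe of $P$ of dimension greater than $1$, and nearly all of its work goes into the following statement.

\begin{theorem}\label{T1}
The map $f$ has regular Cantor sets $C_1\subset C_2\subset\cdots$ with $HD(C_k)\to1$.
\end{theorem}

Their construction combines an absolutely continuous invariant measure of bounded density, a count of intervals whose orbits stay away from the discontinuity, a quantitative form of the locally eventually onto property, and distortion estimates. Recently Rego and Varandas \cite{RV} found horseshoes of dimension greater than $2$ in a much wider class of flows. They also pass through Cantor sets of dimension close to $1$, starting from a full-branch Gibbs--Markov map induced by $f$.

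Our first observation is that Theorem~\ref{TA} does not need Theorem~\ref{T1}. An attractor contains the unstable manifolds of each of its horseshoes, however thin the horseshoe is. In the cross-section, the unstable curves of a horseshoe with two legs lie over a whole interval $J$, and they meet each vertical line over $J$ in a Cantor set of dimension at least some fixed $\delta>0$. This gives dimension $1+\delta$ in the section, and $2+\delta$ for the flow. The picture of a Cantor set of sheets goes back to Lorenz and Williams \cite{Wi}, and the passage from the slices to the whole set is Marstrand's slicing argument \cite{Ma}. The only dynamical input is Williams' locally eventually onto lemma. We include the proofs of both.

Theorem~\ref{T1} has a use of its own, so we also give it a short proof. To each interval we attach a number that measures how many inverse branches of iterates of $f$ fit inside it. An inequality for a single iterate of $f$ forces this number to be infinite. The unbounded derivative at the discontinuity helps here, since it pays for the part of the interval that has to be discarded. The two arguments together give the stronger form of Theorem~\ref{TA} obtained in \cite{MPR}.

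\begin{maincorollary}\label{CB}
The attractor of $P$ contains a horseshoe of Hausdorff dimension greater than $1$. The orbits of the flow through it form a subset of $\Lambda$ of dimension greater than $2$.
\end{maincorollary}

In \cite[Section 4]{MPR}, such a horseshoe is combined with the theorem of Moreira and Roma\~na \cite{MR} to find intervals in dynamical Lagrange and Markov spectra. We do not revisit that deduction.

\subsection{Organization of the text}
Section~\ref{S2} describes the model and proves Williams' lemma. Section~\ref{S3} proves Theorem~\ref{TA}, and a reader who wants only that theorem can stop there. Theorem~\ref{T1} is proved in Section~\ref{S4}, and Corollary~\ref{CB} in Section~\ref{S5}.

\section{Preliminaries: the geometric Lorenz model}\label{S2}

We recall the features of the model that we need; see \cite{AP} or \cite[Section 2]{MPR} for its construction. The flow $X^t$ has a transverse section $S=I\times V$, where $I=[a_-,a_+]$ with $a_-<0<a_+$, and $V=[-\frac12,\frac12]$. The first return map is defined on $S^\star=S\setminus\{x=0\}$ and has the form
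\[
P\colon S^\star\to S,\qquad P(x,y)=(f(x),g(x,y)).
\]
The standard model has $a_\pm=\pm\frac12$. We allow other endpoints so as to include the nearby flows considered in \cite{MPR}, which take this form in $C^1$ coordinates that straighten the stable foliation. The attractor of $P$ and the geometric Lorenz attractor are
\[
\Lambda_P=\overline{\bigcap_{m\ge1}P^m(S^\star)},\qquad
\Lambda=\overline{\bigcup_{t\in\mathbb R}X^t(\Lambda_P)},
\]
where each iterate is applied wherever it is defined. All intervals below are nondegenerate unless they arise from a cover, and $|A|$ is the length of $A$.

\subsection{The maps $f$ and $g$}

The one-dimensional map has the following properties.
\begin{itemize}
\item[(f1)] $f(0^-)=a_+$ and $f(0^+)=a_-$.
\item[(f2)] On $I\setminus\{0\}$ the derivative $f'$ is locally H\"older, and $\eta:=\inf f'>\sqrt2$.
\item[(f3)] $M^{-1}|x|^{\alpha-1}\le f'(x)\le M|x|^{\alpha-1}$ for some $M\ge1$ and $0<\alpha<1$.
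\end{itemize}
The first of the next two properties holds because $P$ is the first return map of a flow and $\det DP=f'\,\partial_yg$. The second is part of the construction.
\begin{itemize}
\item[(g1)] $P$ is injective and $C^1$, and $\partial_yg$ does not vanish.
\item[(g2)] $|\partial_yg|\le\lambda<1$ for some constant $\lambda$, and $P(S^\star)\subset\interior S$.
\end{itemize}
The proof of Theorem~\ref{TA} uses only (f1), (f2) and (g1).

\subsection{Inverse branches}

Let $L$ be the shorter of the intervals $(a_-,0)$ and $(0,a_+)$, or either one if they have equal length. Fix a compact interval $J\subset L$ for the rest of the paper.

\begin{definition}
A \emph{branch} of order $n=n(h)\ge1$ is a $C^1$ map $h\colon J\to I$ such that $f^n$ is defined on $h(J)$ and $f^n\circ h=\mathrm{id}$.
\end{definition}

Thus $0<h'\le\eta^{-n}$, and the compact intervals $f^j(h(J))$, $0\le j<n$, do not contain $0$. Branches with images in $J$ can be composed, and their orders add. The next lemma and its proof are due to Williams \cite[Proposition 1]{Wi}.

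\begin{lemma}\label{leo}
Every interval $A\subset I$ contains the image of a branch.
\end{lemma}

\begin{proof}
Take an open interval $A_0\subset A\setminus\{0\}$, and let $A_{i+1}$ be a longest component of $f(A_i)\setminus\{0\}$. Then $|A_{i+1}|\ge\eta|A_i|$ if $0\notin f(A_i)$, and $|A_{i+1}|\ge\frac\eta2|A_i|$ in any case. Since $\eta^2/2>1$ and the lengths are bounded, there is $i$ with $0\in f(A_i)$ and $0\in f(A_{i+1})$.

Now $0$ is an endpoint of $A_{i+1}$, so by (f1) the interval $f(A_{i+1})$ reaches from an endpoint of $I$ past $0$. It therefore contains $L$ or the other half $L'$ of $I$. Moreover $f(L')\supset L$, because $f(L')$ is longer than $L$ and has the same endpoint of $I$ in its boundary. In either case an iterate of $f$ maps a subinterval of $A$ diffeomorphically onto $L$. Its inverse, restricted to $J$, is the required branch.
\end{proof}

\section{Two branches and proof of Theorem~\ref{TA}}\label{S3}

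By Lemma~\ref{leo} there are two branches $u,v$ with disjoint images in $J$. Then
\[
h_0=u\circ v\qquad\text{and}\qquad h_1=v\circ u
\]
have disjoint images in $J$ and the same order $n$. Put $R_i=h_i(J)\times V$, and let $Q$ be the restriction of $P^n$ to $R_0\cup R_1$. For each $x\in J$, it maps both segments $\{h_i(x)\}\times V$ into $\{x\}\times V$. By (g1) and compactness,
\[
d:=\dist\bigl(Q(R_0),Q(R_1)\bigr)>0,
\]
and there is $b\in(0,1)$ such that $|Q(w)-Q(w')|\ge b\,|w-w'|$ whenever $w,w'$ lie on the same vertical segment of $R_0\cup R_1$. Define $\delta>0$ by $b^\delta=\frac12$.

Given $x\in J$ and $\omega\in\{0,1\}^{\mathbb N}$, set $x_0=x$ and $x_m=h_{\omega_m}(x_{m-1})$ for $m\ge1$. The compact segments
\begin{equation}\label{nest}
Q^m(\{x_m\}\times V)\subset\{x\}\times V,\qquad m\ge0,
\end{equation}
are nested. Choose a point $z(x,\omega)$ in their intersection. It belongs to $P^{nm}(S^\star)$ for all $m\ge1$, hence to $\Lambda_P$. So
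\[
K_x:=\{z(x,\omega):\omega\in\{0,1\}^{\mathbb N}\}\subset\Lambda_P\cap(\{x\}\times V)
\qquad\text{for \emph{every} }x\in J.
\]

\begin{lemma}\label{fiber}
If $x\in J$ and countably many sets $U_j$ of diameters $r_j$ cover $K_x$, then $\sum_jr_j^\delta\ge d^\delta$.
\end{lemma}

\begin{proof}
Suppose that $\omega$ and $\omega'$ first differ at position $m+1$. Then $z(x,\omega)=Q^m(w)$ and $z(x,\omega')=Q^m(w')$, where $w,w'\in\{x_m\}\times V$, one of them lies in $Q(R_0)$, and the other lies in $Q(R_1)$. Hence $|z(x,\omega)-z(x,\omega')|\ge d\,b^m$. Writing $\pi(\omega)=\sum_{i\ge1}\omega_i2^{-i}$, we get
\[
|\pi(\omega)-\pi(\omega')|\le2^{-m}=b^{m\delta}\le d^{-\delta}\,|z(x,\omega)-z(x,\omega')|^\delta .
\]
So the set $\{\pi(\omega):z(x,\omega)\in U_j\}$ has diameter at most $d^{-\delta}r_j^\delta$. These sets cover $[0,1]$, so their diameters add up to at least $1$.
\end{proof}

\begin{lemma}\label{slice}
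Let $E\subset J$ be compact and carry a probability measure $\nu$ such that $\nu(B)\le c|B|^s$ for all intervals $B$, where $c,s>0$. Then $HD\bigl(\bigcup_{x\in E}K_x\bigr)\ge s+\delta$.
\end{lemma}

\begin{proof}
Cover the union by countably many sets $U_j$ of diameters $r_j$. Let $B_j$ be a closed interval of length $r_j$ containing the projection of $U_j$ to the $x$-axis. By Lemma~\ref{fiber}, $\sum_jr_j^\delta\,\mathbf 1_{B_j}(x)\ge d^\delta$ for every $x\in E$. Integrating with respect to $\nu$ gives $c\sum_jr_j^{s+\delta}\ge d^\delta$. So the union has positive $(s+\delta)$-dimensional Hausdorff measure.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{TA}}]
Apply Lemma~\ref{slice} with $E=J$, $s=1$ and normalized Lebesgue measure. This gives $HD(\Lambda_P)\ge1+\delta$. Since $S$ is transverse to the flow, the map $(z,t)\mapsto X^t(z)$ is a bi-Lipschitz embedding of $S\times[0,\tau]$ for small $\tau>0$. The product inequality $HD(E\times F)\ge HD(E)+HD(F)$ for Borel sets \cite[Chapter 7]{Fa} now yields
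\[
HD(\Lambda)\ge HD(\Lambda_P\times[0,\tau])\ge2+\delta>2.\qedhere
\]
\end{proof}

\section{Cantor sets of large dimension and proof of Theorem~\ref{T1}}\label{S4}

Fix $0<s<1$. For a finite family $\cF$ of branches, and for an interval $A\subset I$, put
\[
\Sigma_s(\cF)=\sum_{h\in\cF}\bigl(\min_Jh'\bigr)^s,\qquad \Phi(A)=\sup_{\cF}\Sigma_s(\cF).
\]
The supremum is over the finite families whose images are pairwise disjoint and lie in the interior of $A$. By Lemma~\ref{leo}, $\Phi(A)\in(0,\infty]$. Clearly $\Phi$ is monotone, and it is superadditive on intervals with disjoint interiors. If $B$ is a compact interval with $0\notin B$, then composing branches with $(f|_B)^{-1}$ gives
\begin{equation}\label{pull}
\Phi(B)\ge\bigl(\max_Bf'\bigr)^{-s}\,\Phi(f(B)).
\end{equation}

Thus $\Phi$ obeys half of the rule that defines an $s$-conformal measure. Such measures are a classical tool for computing dimensions of invariant sets of interval maps; see for instance Hofbauer \cite{Ho}. For expanding maps whose derivative extends continuously to the closed intervals of monotonicity, results close to Theorem~\ref{T1} were proved by Raith \cite{Ra}. Our argument rests on the following inequality, in the spirit of the one-step growth lemmas for piecewise expanding maps.

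\begin{lemma}\label{step}
There are $\gamma>1$ and $\epsilon_0>0$ such that every compact interval $A\subset I$ with $|A|\le\epsilon_0$ contains a compact interval $B$ with $0\notin B$ and
\begin{equation}\label{gain}
|f(B)|\ge\gamma\,|A|\,\bigl(\max_Bf'\bigr)^s.
\end{equation}
\end{lemma}

\begin{proof}
Fix $1<\gamma<\eta^{1-s}$, and then $r>0$ so small that $r^{-(1-\alpha)(1-s)}\ge8M^2\gamma$. Let $\rho=\max_{x\in A}|x|$.

Suppose that $\rho\le r$. Let $B$ be the quarter of $A$ adjacent to an endpoint of modulus $\rho$. Since $|A|\le2\rho$, we have $\rho/2\le|x|\le\rho$ on $B$. By (f3), $M^{-1}\rho^{\alpha-1}\le f'\le2M\rho^{\alpha-1}$ on $B$. Therefore
\[
\frac{|f(B)|}{|A|\,(\max_Bf')^s}\ge\frac{\rho^{\alpha-1}/(4M)}{2M\rho^{s(\alpha-1)}}=\frac{\rho^{-(1-\alpha)(1-s)}}{8M^2}\ge\gamma .
\]

Suppose that $\rho>r$, and take $B=A$. If $\epsilon_0\le r/2$, then $A$ lies in the set $\{x\in I:|x|\ge r/2\}$, where $\log f'$ is uniformly continuous. So, for $\epsilon_0$ small enough,
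\[
\frac{|f(A)|}{|A|\,(\max_Af')^s}\ge\eta^{1-s}\Bigl(\frac{\min_Af'}{\max_Af'}\Bigr)^s\ge\gamma .\qedhere
\]
\end{proof}

\begin{proposition}\label{infinite}
$\Phi(A)=\infty$ for every interval $A\subset I$.
\end{proposition}

\begin{proof}
Take $0<\epsilon\le\min\{\epsilon_0/2,|I|\}$ and set
\[
\kappa=\inf\{\Phi(A)/|A| : A\subset I\text{ an interval},\ |A|\ge\epsilon\}.
\]
Cut $I$ into finitely many intervals of length at most $\epsilon/2$. Every interval of length at least $\epsilon$ contains one of them, so $\kappa>0$.

Let $A$ be a compact interval with $\epsilon\le|A|\le2\epsilon$, and let $B$ be given by Lemma~\ref{step}. By \eqref{gain} we have $|f(B)|\ge\epsilon$. Hence, by \eqref{pull} and \eqref{gain},
\[
\Phi(A)\ge\Phi(B)\ge\bigl(\max_Bf'\bigr)^{-s}\kappa\,|f(B)|\ge\gamma\kappa\,|A|.
\]
Any interval of length at least $\epsilon$ can be cut into pieces with lengths in $[\epsilon,2\epsilon]$. Superadditivity then gives $\kappa\ge\gamma\kappa$, which forces $\kappa=\infty$. Since $\epsilon$ can be taken arbitrarily small, the proposition follows.
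\end{proof}

Now let $\cF$ be a finite family of at least two branches with pairwise disjoint images in $J$. Its limit set is
\[
C(\cF)=\bigcap_{\ell\ge1}\ \bigcup_{u_1,\dots,u_\ell\in\cF}u_1\circ\cdots\circ u_\ell(J).
\]
This is a regular Cantor set for $f$, in the sense of \cite[Chapter 4]{PT} and \cite{MPR}. Indeed, let $J'$ be its convex hull. The intervals $h(J')$, $h\in\cF$, form a Markov partition, and the defining expanding map is $f^{n(h)}$ near $h(J')$. This map has H\"older derivative and sends $h(J')$ onto $J'$. We need the following standard estimate.

\begin{lemma}\label{mass}
If $\Sigma_s(\cF)\ge1$, then $C(\cF)$ carries a probability measure $\nu$ with $\nu(B)\le c|B|^s$ for some $c$ and all intervals $B$. In particular $HD(C(\cF))\ge s$.
\end{lemma}

\begin{proof}
Let $\nu$ be the Bernoulli measure on $C(\cF)$ with weights $(\min h')^s/\Sigma_s(\cF)$. It has no atoms. Let $\sigma>0$ be the least distance between two of the images $h(J)$. If $\nu(B)>0$, take the longest word $u_1,\dots,u_\ell$, possibly empty, such that $B\cap C(\cF)\subset u_1\circ\cdots\circ u_\ell(J)$. Then $B$ meets $u_1\circ\cdots\circ u_\ell\circ h(J)$ for two different $h\in\cF$. Hence
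\[
|B|\ge\sigma\prod_{i=1}^\ell\min u_i',\qquad \nu(B)\le\prod_{i=1}^\ell(\min u_i')^s\le\sigma^{-s}|B|^s.
\]
Summing this bound over a cover of $C(\cF)$ gives the last assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T1}}]
As in \cite{MPR}, we place new branches in the gaps left by the old ones. Let $\cF_1=\{h_0,h_1\}$. Suppose that $k\ge2$ and that $\cF_{k-1}$ has been defined. Its images are disjoint compact intervals, so they miss some open interval $A\subset J$. Apply Proposition~\ref{infinite} to $A$, with $s=1-1/k$. It gives finitely many branches with disjoint images in $A$ and with $\Sigma_s\ge1$. Add them to $\cF_{k-1}$ to obtain $\cF_k$. The regular Cantor sets $C_k=C(\cF_k)$ increase with $k$, and $HD(C_k)\ge1-1/k$ by Lemma~\ref{mass}.
\end{proof}

\section{Horseshoes: proof of Corollary~\ref{CB}}\label{S5}

A \emph{basic set} is a compact, transitive, locally maximal hyperbolic set. A \emph{horseshoe} is an infinite, totally disconnected basic set. We use Smale's spectral decomposition theorem \cite[Section 18.3]{KH}: in a compact locally maximal hyperbolic set, the closure of the set of periodic points is a finite union of basic sets.

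\begin{proof}[\textbf{Proof of Corollary~\ref{CB}}]
Fix $k\ge2$ with $1/k<\delta$, and let $K=\bigcup_{x\in C_k}K_x$. Lemmas~\ref{mass} and~\ref{slice} give
\[
HD(K)\ge1-1/k+\delta>1.
\]
We show that $K$ is covered by finitely many basic sets.

The union $Z$ of the intervals $f^j(h(J))$, for $h\in\cF_k$ and $0\le j<n(h)$, is compact and does not contain $0$. Since $f$ is expanding, the preimages of $0$ under its iterates are dense. Choose two of them, $p<0<q$, with $[p,q]\cap Z=\emptyset$. Let $H\subset\Lambda_P$ be the compact set of points whose full orbit is defined and stays in
\[
W=\{(x,y)\in S: x\notin(p,q)\}.
\]
It misses the lines $x=p$ and $x=q$, whose points eventually leave $W$, and it misses $\partial S$ by (g2). So $H\subset\interior W$, and $H$ is locally maximal. It is hyperbolic, because $DP$ is triangular and bounded on $H$, with diagonal entries $f'\ge\eta>1$ and $|\partial_yg|\le\lambda<1$. It is also totally disconnected. Indeed, a connected subset of $H$ and all its backward iterates avoid the vertical lines over the preimages of $0$. Each of them therefore lies on one vertical line, and (g2) shows that the subset is a point.

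Next, each $z(x,\omega)\in K$ is a limit of periodic points of $H$. Fix $m\ge1$ and put $v=h_{\omega_m}\circ\cdots\circ h_{\omega_1}$. Let $u$ be the composition of $\ell$ maps of $\cF_k$ with $x\in u(J)$, and let $x'$ be the fixed point of the contraction $u\circ v$. Then $x'$ is periodic for $f$, its orbit lies in $Z$, and $x'\to x$ as $\ell\to\infty$. By (g2), the map $P^{n(u)+nm}$ has a fixed point on $\{x'\}\times V$. This point belongs to $H$ and to $Q^m(\{v(x')\}\times V)$. As $\ell\to\infty$, these periodic points accumulate at a point of the segment $Q^m(\{x_m\}\times V)$ in \eqref{nest}. That segment contains $z(x,\omega)$ and has length at most $\lambda^{nm}$. Letting $m\to\infty$ proves the claim.

By the spectral decomposition theorem, $K$ lies in a finite union of basic sets contained in $H$. One of them has dimension at least $HD(K)>1$, so it is a horseshoe. As in the proof of Theorem~\ref{TA}, the orbits of the flow through it form a set of dimension greater than $2$.
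\end{proof}

\end{document}
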